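\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Eichler integrals without unitarity]{Eichler integrals and harmonic Maass forms without unitarity: a Selberg zeta criterion}
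\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Kim and Lim identified the holomorphic parts of harmonic Maass forms of weight $2-k$ with Eichler integrals of supplementary functions, for unitary characters and $k>2$. We prove this for all representations $\rho$ with non-expanding cusp monodromy, whenever $k$ exceeds the size of the Jordan blocks at the cusps. For characters this means every $k\ge2$. We then show that existence and uniqueness of forms with given principal parts, and the Eichler--Shimura isomorphism, are governed by one condition: the twisted Selberg zeta function $Z(s,\rho)$ must not vanish at $s=k/2$. The condition holds for generic characters in all weights $k\ge3$. It fails for some characters on every group of positive genus and in every even weight $k\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Known results}
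Let $\Gamma\subset\SL_2(\R)$ be an $H$-group, that is, a cofinite discrete group with cusps, and assume $-I\in\Gamma$. For a unitary character $\chi$ and an integer $k>2$, Choi, Kim and Lim \cite[Theorem 1.1]{CKL}, extending \cite{BGKO}, proved that
\[
E_{2-k,\chi}=H^+_{2-k,\chi}+\{\text{translation-invariant constants}\}.
\]
Here $H^+$ consists of the holomorphic parts of harmonic Maass forms with cuspidal shadow, and $E$ is a space of Eichler integrals defined through Knopp's supplementary functions \cite{HK}. Choi and Lim \cite{CL} extended the theory of supplementary functions to unitary representations. On congruence groups, Bruinier, Ono and Rhoades \cite{BOR} characterized the $(k-1)$st derivatives of harmonic Maass forms by orthogonality to cusp forms.

Less is known for non-unitary multipliers, which give the generalized modular forms of Knopp and Mason \cite{KM}. Raji \cite{Ra} used supplementary series to prove the Eichler cohomology theorem when the weight is large in terms of the character. Knopp, Lehner and Raji \cite{KLR} proved a version with a modified multiplier system. There are also theorems for infinite-dimensional coefficient modules \cite{KR,BCD}. In small weight two things go wrong with the classical method. The Poincar\'e series that define supplementary functions diverge, and the Petersson product is no longer positive. This paper removes both the unitarity and the large-weight hypotheses.

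\subsection{Setting}
Put $Y=\Gamma\backslash\HH$, $z=x+iy$ and $d\mu=y^{-2}dx\,dy$. After conjugation, the stabilizer of $\infty$ is $\Gamma_\infty=\pm\langle T\rangle$ with $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $V=\C^n$, with the bilinear dot product. Our \emph{standing hypotheses} are as follows.
\begin{itemize}
\item $\rho:\Gamma\to\mathrm{GL}(V)$ is a representation, and for each parabolic $\pi\in\Gamma$ the eigenvalues of $\rho(\pi)$ have modulus $1$. Let $b$ be the largest size of a Jordan block of these $\rho(\pi)$.
\item $k$ is an integer with $k>b$ and $\rho(-I)=(-1)^k$.
\end{itemize}
If the $\rho(\pi)$ are diagonalizable, then $k>b$ just says $k\ge2$. The hypotheses pass to $\bar\rho$, to $\rho^\vee={}^t\rho^{-1}$, and to $\rho^\dagger=\bar\rho^\vee$. We write $(f|_{k,\rho}\gamma)(z)=(cz+d)^{-k}\rho(\gamma)^{-1}f(\gamma z)$.

At a cusp we use the coordinate given by a scaling matrix, in which the cusp is $\infty$ and has width $1$. There an invariant function satisfies $f(z+1)=Ue^Nf(z)$, where $U$ is diagonalizable, $N^b=0$ and $UN=NU$. If $f$ is holomorphic, then
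\begin{equation}\label{four}
f(z)=\sum_{\nu\in\R}e^{B_\nu z}a_f(\nu),\qquad B_\nu=2\pi i\nu+N,\qquad Ua_f(\nu)=e^{2\pi i\nu}a_f(\nu).
\end{equation}
The terms with $\nu<0$ form the \emph{principal part}. Prescribed principal parts are always finite sums. The spaces $M^!_{k,\rho}$, $M_{k,\rho}$ and $S_{k,\rho}$ are defined by requiring, at all cusps, a finite principal part, only terms with $\nu\ge0$, and only terms with $\nu>0$, respectively. The subspace $S^!_{k,\rho}\subset M^!_{k,\rho}$ is defined by $a_f(0)=0$ at all cusps.

The Petersson product pairs type $\rho$ with type $\rho^\dagger$:
\[
\langle f,h\rangle=\lim_{t\to\infty}\int_{Y_t}f\cdot\bar h\;y^k\,d\mu .
\]
Here $Y_t$ is $Y$ truncated at height $t$ in each cusp. By \eqref{orth} below, the limit exists if one form lies in $S^!$ and the other in $M$.

We normalize the Bol operator $D^{k-1}$ and the shadow operator $\xi_{2-k}$ as
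\[
\cD F=\frac{\partial_z^{k-1}F}{(k-2)!},\qquad \cS F=\overline{(2iy)^{2-k}\partial_{\bar z}F}.
\]
A smooth $F$ is \emph{harmonic}, meaning $\Delta_{2-k}F=0$, exactly when $\cS F$ is holomorphic. Let $H^*_\rho$ be the space of harmonic $|_{2-k,\rho}$-invariant $F$ that have at most linear exponential growth at the cusps and satisfy $\cS F\in S_{k,\bar\rho}$. At each cusp $F=F^++F^-$, where
\[
F^-(z)=-\overline{\int_z^{i\infty}(\cS F)(\tau)(\bar z-\tau)^{k-2}d\tau}
\]
and $F^+$ is holomorphic. The principal parts of $F$ are those of the $F^+$. Let $H^+_\rho$ be the space of the functions $F^+$ at $\infty$. Let $\cN_\rho\subset H^*_\rho$ be the subspace of forms whose principal parts all vanish.

Let $W$ be the space of $V$-valued polynomials of degree at most $k-2$, with the action $|_{2-k,\rho}$. A bar on a polynomial conjugates its coefficients. Since $N^{k-1}=0$, the $T$-invariant elements of $W$ form the space
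\[
C_\rho=\{e^{zN}v: Uv=v\},
\]
with $U$ and $N$ taken at $\infty$. For a character this is $\C$ or $0$. For a series \eqref{four} without constant term, put $f^{(-j)}=\sum B_\nu^{-j}e^{B_\nu z}a_f(\nu)$. The \emph{periods} of $f\in S^!_{k,\rho}$, normalized as in \cite{CKL}, are
\[
r(f,\gamma)=(k-2)!\,\bigl(f^{(1-k)}|_{2-k,\rho}\gamma-f^{(1-k)}\bigr)\in W .
\]
The Eichler--Shimura map is
\[
\ES:S_{k,\rho}\oplus\overline{S_{k,\bar\rho}}\to H^1_{\rm par}(\Gamma,W),\qquad (f,\bar g)\mapsto\bigl[\gamma\mapsto r(f,\gamma)+\overline{r(g,\gamma)}\bigr].
\]

In Knopp's construction one takes a principal part $\varphi$ at $\infty$, puts $\varphi^c(z)=\overline{\varphi(\bar z)}$, and forms
\begin{equation}\label{poin}
g=\sum_{\Gamma_\infty\backslash\Gamma}\varphi^c|_{k,\bar\rho}\gamma,\qquad g^*=\sum_{\Gamma_\infty\backslash\Gamma}\varphi|_{k,\rho}\gamma .
\end{equation}
These series may diverge, so we replace them by the identities that unfolding would give.

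\begin{dfn}\label{supp}
Let $g^*\in S^!_{k,\rho}$ have principal part $\varphi$ at $\infty$ and no pole at the other cusps. It is \emph{supplementary} to $g\in S_{k,\bar\rho}$ if
\begin{enumerate}
\item[(S1)] $\langle g^*,h\rangle=0$ for all $h\in S_{k,\rho^\dagger}$;
\item[(S2)] $\langle h,g\rangle=\int_0^\infty\bigl(\int_0^1h(z)\cdot\varphi(\bar z)\,dx\bigr)y^{k-2}dy$ for all $h\in S_{k,\rho^\vee}$.
\end{enumerate}
As in \cite{CKL}, $E_\rho$ is the space of holomorphic $F$ with $F|_{2-k,\rho}T=F$ and $\cD F=g^*+\cD G$, for some supplementary function $g^*$ and some $G\in M^!_{2-k,\rho}$.
\end{dfn}

By Theorem \ref{C}(1), this agrees with Knopp's definition in the range of convergence, and in particular in the setting of \cite{CKL}.

\subsection{Results}

\begin{main}\label{A}
Under the standing hypotheses:
\begin{enumerate}
\item $E_\rho=H^+_\rho+C_\rho$. This space consists exactly of the $T$-invariant holomorphic $F$ such that $\cD F$ lies in $S^!_{k,\rho}$ and is orthogonal to $S_{k,\rho^\dagger}$.
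\item For every $g\in S_{k,\bar\rho}$ there is $F\in H^*_\rho$ with $\cS F=-g$ such that $g^*=\cD F$ is supplementary to $g$ and $r(g^*,\gamma)=\overline{r(g,\gamma)}$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{main}

Part (1) contains \cite[Theorem 1.1]{CKL}. Part (2) contains the exact period relation of \cite[Theorem 1.3]{CKL}, which is stated there only for subgroups of $\SL_2(\Z)$ of finite index and width $1$.

Our main result involves the twisted Selberg zeta function, defined for large $\Re s$ by
\[
Z(s,\rho)=\prod_{\{\gamma\}}\prod_{j\ge0}\det\bigl(1-\rho(\gamma)e^{-(s+j)\ell(\gamma)}\bigr).
\]
The product runs over the primitive hyperbolic conjugacy classes with $\tr\gamma>2$, and $\ell$ is the translation length. We show that $Z$ continues holomorphically to $\Re s>b/2$.

\begin{main}\label{B}
Under the standing hypotheses the following are equivalent.
\begin{enumerate}
\item[(i)] $Z(k/2,\rho)\neq0$.
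\item[(ii)] $\cN_\rho=0$.
\item[(iii)] Every system of principal parts at the cusps belongs to exactly one $F\in H^*_\rho$.
\item[(iv)] $W^\Gamma=0$, and for every $\varphi$ there is exactly one pair $(g,g^*)$ as in Definition \ref{supp}.
\item[(v)] $W^\Gamma=0$, and $\ES$ is an isomorphism.
\end{enumerate}
In all cases $\ker\ES\cong\cN_\rho/W^\Gamma$. The condition $W^\Gamma=0$ is automatic if $k\ge b+2$, and so for all characters when $k\ge3$.
\end{main}

Call $(k,\rho)$ \emph{regular} if these conditions hold, and \emph{exceptional} otherwise. Let $\delta(\rho)$ be the abscissa of convergence of $\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|e^{-s\dist(i,\gamma i)}$. It is finite, and it equals $1$ for unitary $\rho$. Let $\mathcal X$ be the space of homomorphisms $\Gamma\to\C$ that vanish on parabolic elements. Its dimension is twice the genus of $Y$. Every character satisfying our hypotheses has the form $\chi_0e^{\phi}$ with $\chi_0$ unitary and $\phi\in\mathcal X$.

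\begin{main}\label{C}
\leavevmode
\begin{enumerate}
\item If $k>2\delta(\rho)$, then $(k,\rho)$ is regular, and the pairs $(g,g^*)$ are given by the absolutely convergent series \eqref{poin}.
\item If $(k,\rho)$ is regular, then $\{\phi\in\mathcal X:(k,\rho e^\phi)\text{ is exceptional}\}$ is the zero set of a nonzero entire function. Hence, for unitary $\rho$ and almost every $\phi$, the twist $\rho e^\phi$ is regular in every weight $k\ge3$ of the right parity.
\item Let $k\ge4$ be even and let $\phi\in\mathcal X$ be real and nonzero. There is a unique $t>0$ such that $\chi=e^{t\phi}$ has $2\delta(\chi)=k$. For this $\chi$ the pair $(k,\chi)$ is exceptional, and there is a nonzero $f\in S_{k,\chi}$ with $\ES(f,\bar f)=0$.
\item For every $k\ge3$ there is an exceptional $k$-dimensional representation of $\SL_2(\Z)$ with $\rho(T)$ of finite order.
\end{enumerate}
\end{main}

So the inequality in (1) is sharp. Moreover, for even $k\ge4$, \emph{the Eichler--Shimura isomorphism holds for all characters of modulus one on parabolic elements if and only if $Y$ has genus zero.} We do not decide whether exceptional characters exist in odd weight, and we do not treat weights $k\le b$.

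The analytic input is Theorem \ref{D} in Section 3. It identifies the zeros of $Z(s,\rho)$ in a half-plane with eigenvalues of a non-self-adjoint Laplacian. For compact surfaces this is known through M\"uller's trace formula \cite{Mu,FS}. In the presence of cusps, Fedosova and Pohl \cite{FP} continued $Z(s,\rho)$ meromorphically for groups with a strict transfer operator approach. A description of the divisor for non-unitary twists is stated as an expectation in the recent survey \cite[\S4]{Po}.

The use of Serre duality below follows Bruinier and Funke \cite{BF}, and the flip is a form of the operator in \cite{BKR}. A precursor of Theorem \ref{B}, for characters of compact surfaces in weight $2$, is Fay's work on analytic torsion and Prym differentials \cite{Fay2}.

\section{Harmonic forms and the proof of Theorem \ref{A}}

Put $w=k-2$. Let $f,h,g$ be series \eqref{four} of types $\rho,\rho^\vee,\bar\rho$. Their nilpotent parts are $N$, $-{}^tN$ and $\bar N$. Eigenvectors of $U$ and of ${}^tU^{-1}$ have zero dot product unless the eigenvalues are reciprocal. Hence
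\begin{equation}\label{orth}
\int_0^1f\cdot h\,dx=\sum_\nu a_f(-\nu)\cdot a_h(\nu),\qquad
\int_0^1h\cdot\bar g\,dx=\sum_\nu e^{-4\pi\nu y}\,a_h(\nu)\cdot e^{-2iyN}\overline{a_g(\nu)} .
\end{equation}

\subsection{Polynomial-valued primitives}
Write elements of $W$ as polynomials in $X$. For holomorphic $f$ put $\omega_f=f(z)(X-z)^wdz$.

\begin{lem}\label{prim}
For every harmonic $F:\HH\to V$, the function $\cD F$ is holomorphic, and there is a unique $\Phi_F:\HH\to W$ with
\[
d\Phi_F=\omega_{\cD F}+\overline{\omega_{\cS F}},\qquad \Phi_F(z;z)=F(z).
\]
Every primitive of $\omega_f+\overline{\omega_g}$, with $f$ and $g$ holomorphic, equals $\Phi_F$ for a harmonic $F$ with $\cD F=f$ and $\cS F=g$. The maps $\cD$, $\cS$ and $F\mapsto\Phi_F$ are equivariant, where $(\Phi|\gamma)(z;X)=(cX+d)^w\rho(\gamma)^{-1}\Phi(\gamma z;\gamma X)$.
\end{lem}

\begin{proof}
A primitive of $\omega_f+\overline{\omega_g}$ has the form
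\[
\Phi(z;X)=\int_i^zf(\tau)(X-\tau)^wd\tau+\int_i^z\overline{g(\tau)}(X-\bar\tau)^wd\bar\tau+p(X),\qquad p\in W .
\]
Put $F(z)=\Phi(z;z)$. Then $\partial_{\bar z}F=(2iy)^w\bar g$. The second term becomes a polynomial in $z$ of degree at most $w$ with antiholomorphic coefficients, so $\cD F=f$. Thus $F$ determines $f$, $g$ and $p$.

Conversely, let $F$ be harmonic and take $g=\cS F$. Subtracting the second term leaves a holomorphic function. By Taylor's formula, this is the sum of the first and third terms for suitable $f$ and $p$. Equivariance follows from $\gamma X-\gamma z=(X-z)/((cX+d)(cz+d))$ and uniqueness.
\end{proof}

Define the \emph{flip} $F^\flat$ by $\Phi_{F^\flat}=\overline{\Phi_F}$. It is an antilinear involution that exchanges the types $\rho$ and $\bar\rho$. It satisfies $\cD F^\flat=\cS F$ and $\cS F^\flat=\cD F$.

For $f\in S^!_{k,\rho}$, at any cusp, the function
\[
I_f(z;X)=\sum_{j=0}^w\frac{w!}{(w-j)!}(X-z)^{w-j}f^{(-j-1)}(z)
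\]
is a primitive of $\omega_f$ that is invariant under the stabilizer of the cusp. So the period class of $f$ is parabolic. At $\infty$ we have $I_f|\gamma-I_f=r(f,\gamma)$. For $g\in S^!_{k,\bar\rho}$ put
\[
g^-(z)=\overline{I_g}(z;z)=\sum_{j=0}^w\frac{w!}{(w-j)!}(2iy)^{w-j}\,\overline{g^{(-j-1)}(z)} .
\]
Then $\cS g^-=g$ and $\cD g^-=0$. For $F\in H^*_\rho$ we have $F^-=(\cS F)^-$.

Let $\cH_\rho$ be the space of invariant harmonic $F$ with $\cD F\in S^!_{k,\rho}$ and $\cS F\in S^!_{k,\bar\rho}$. The flip maps $\cH_\rho$ onto $\cH_{\bar\rho}$. For $F\in\cH_\rho$ we have, at each cusp,
\begin{equation}\label{loc}
\Phi_F=I_{\cD F}+\overline{I_{\cS F}}+e^{XN}v,\qquad F^+:=F-(\cS F)^-=w!\,(\cD F)^{(1-k)}+e^{zN}v,
\end{equation}
with $Uv=v$. Since $N^{k-1}=0$, the operator $\cD$ kills the constant term of any series \eqref{four}. It follows that
\[
H^*_\rho=\{F\in\cH_\rho:\cS F\text{ is a cusp form}\},\qquad
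\cN_\rho=\{F\in\cH_\rho:\cD F,\ \cS F\text{ are cusp forms}\}.
\]

\subsection{Existence}

\begin{lem}\label{serre}
Let $\alpha\,d\bar z$ be smooth, invariant of weight $2-k$ and type $\rho$, and zero near the cusps. The equation $\partial_{\bar z}u=\alpha$ has a smooth invariant solution whose expansions at the cusps involve only $\nu\ge0$ if and only if
\[
\int_Yh\cdot\alpha\;d\bar z\wedge dz=0\qquad\text{for all }h\in S_{k,\rho^\vee}.
\]
The same holds with $\nu>0$ and $M_{k,\rho^\vee}$. Both spaces of test forms are finite-dimensional.
\end{lem}

\begin{proof}
By averaging, we may pass to a torsion-free normal subgroup of finite index in $\Gamma/\{\pm I\}$. Holomorphic forms of weight $2-k$ with $\nu\ge0$ are then the sections of a holomorphic vector bundle on the compactified curve. A frame at a cusp is given by the $e^{B_\nu z}v$, where $v$ runs through an eigenbasis of $U$ and $\nu\in[0,1)$ is the corresponding exponent.

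We have $dz=dq/(2\pi iq)$ with $q=e^{2\pi iz}$. So the pairing $u\cdot h\,dz$ identifies the Serre dual bundle with the bundle of forms of weight $k$ and type $\rho^\vee$ with $\nu>0$. The claim is now Serre duality in Dolbeault form. For the second version take $\nu\in(0,1]$ in the frame.
\end{proof}

For a system $P$ of principal parts, put $\{P,h\}=\sum_{\rm cusps}\sum_{\nu>0}a_P(-\nu)\cdot a_h(\nu)$.

\begin{prop}\label{exist}
Let $g\in S^!_{k,\bar\rho}$ and let $P$ be a system of principal parts. There is $F\in\cH_\rho$ with $\cS F=g$ and principal parts $P$ if and only if
\begin{equation}\label{obs}
(2i)^{k-1}\langle h,g\rangle+\{P,h\}=0
\end{equation}
for all $h\in S_{k,\rho^\vee}$. If \eqref{obs} holds for all $h\in M_{k,\rho^\vee}$, then $F$ can be chosen with $v=0$ in \eqref{loc} at every cusp.
\end{prop}

\begin{proof}
Using cutoff functions, choose a smooth invariant $F_0$ that equals $P+g^-$ near each cusp. Then $\alpha=(2iy)^w\bar g-\partial_{\bar z}F_0$ vanishes near the cusps. The forms sought are exactly the $F_0+u$ with $u$ as in Lemma \ref{serre}. For $h\in M_{k,\rho^\vee}$, Stokes' theorem gives
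\[
\int_{Y_t}h\cdot\alpha\,d\bar z\wedge dz=(2i)^{k-1}\int_{Y_t}h\cdot\bar g\,y^kd\mu+\sum_{\rm cusps}\int_0^1(F_0\cdot h)(x+it)\,dx .
\]
By \eqref{orth}, $P$ contributes $\{P,h\}$ to the last sum, and the contribution of $g^-$ tends to $0$. So the obstruction in Lemma \ref{serre} is the left side of \eqref{obs}.
\end{proof}

\begin{lem}\label{cons}
\leavevmode
\begin{enumerate}
\item[(a)] A form $f\in S^!_{k,\rho}$ lies in $\cD H^*_\rho$ if and only if it is orthogonal to $S_{k,\rho^\dagger}$.
\item[(b)] Condition {\rm(S2)} holds if and only if some $F\in H^*_\rho$ has $\cS F=-g$, principal part $w!\,\varphi^{(1-k)}$ at $\infty$, and no other principal part.
\item[(c)] If $F\in H^*_\rho$ has no principal part away from $\infty$, then $\cD F$ is supplementary to $-\cS F$.
\item[(d)] Every $g\in S_{k,\bar\rho}$ equals $\cS F$ for some $F$ as in {\rm(c)} with $v=0$ in \eqref{loc}.
\end{enumerate}
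\end{lem}

\begin{proof}
(a) By flipping, $f\in\cD H^*_\rho$ if and only if $f=\cS G$ for some $G\in\cH_{\bar\rho}$ with zero principal parts. Apply Proposition \ref{exist} to $\bar\rho$.

(b) By \eqref{orth}, the right side of (S2) is
\[
\sum_{\nu>0}\int_0^\infty a_h(\nu)\cdot e^{-2iyB_{-\nu}}a_\varphi(-\nu)\,y^wdy=(2i)^{1-k}\{w!\,\varphi^{(1-k)},h\}.
\]
So (S2) is \eqref{obs} for $-g$.

(c) This follows from (a) and (b).

(d) Suppose $h\in M_{k,\rho^\vee}$ has $\{P,h\}=0$ for all $P$ supported at $\infty$. Then $h$ equals its constant term, so it is a polynomial. Choose $\gamma$ with $c\ne0$ and let $z\to i\infty$ in $h(\gamma z)=(cz+d)^k\rho^\vee(\gamma)h(z)$. The left side stays bounded, so $h=0$. Hence every linear functional on $M_{k,\rho^\vee}$ equals $\{P,\cdot\}$ for some $P$ supported at $\infty$. Now use the last assertion of Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
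Let $F\in H^*_\rho$. By (d), choose $F_1$ as in (c) with $\cS F_1=\cS F$. Then $G=F-F_1\in M^!_{2-k,\rho}$ and $\cD F^+=\cD F_1+\cD G$. By (c), $F^+\in E_\rho$. Thus $H^+_\rho+C_\rho\subset E_\rho$.

If $F\in E_\rho$, then $\cD F=g^*+\cD G$ lies in $S^!_{k,\rho}$ and is orthogonal to $S_{k,\rho^\dagger}$, by (S1) and by (a) applied to $\cD G$.

Finally, let $F$ be holomorphic and $T$-invariant, with $\cD F$ having these two properties. By (a), $\cD F=\cD F_2$ for some $F_2\in H^*_\rho$. Then $F-F_2^+$ is a $T$-invariant element of $W$, so it lies in $C_\rho$. This proves (1).

For (2), apply (d) to $-g$ and use (c). By \eqref{loc}, $\Phi_F=I_{g^*}-\overline{I_g}$. Its $\Gamma$-invariance is the asserted identity of periods.
\end{proof}

\section{The zeros of the twisted Selberg zeta function}

\subsection{A covering and a norm}
Choose finitely many discs and horodiscs $O_j\subset\HH$ whose images cover $Y$, with one horodisc for each cusp. Let $\Gamma_j$ be the stabilizer of the centre of $O_j$. We take the $O_j$ so small that $\gamma O_j\cap O_j=\emptyset$ for $\gamma\notin\Gamma_j$. Choose smooth $\Gamma_j$-invariant functions $\beta_j,\psi_j:\HH\to[0,1]$ supported in $O_j$ such that
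\[
\sum_j\sum_{\gamma\in\Gamma_j\backslash\Gamma}\beta_j(\gamma z)=1,\qquad \psi_j=1\text{ near }\operatorname{supp}\beta_j .
\]
High in a cusp, the corresponding $\beta_j$ and $\psi_j$ equal $1$.

For each $j$ we define a \emph{model norm} $|v|_z$ on $V$, for $z\in\HH$, with $|\rho(\gamma)v|_{\gamma z}=|v|_z$ for $\gamma\in\Gamma_j$. If $\Gamma_j$ is finite, take a constant invariant Hermitian norm. At a cusp, split $V$ into Jordan blocks with bases $e_0,\dots,e_l$, where $l<b$, $Ne_a=e_{a+1}$, $Ne_l=0$, and $U$ is scalar. Declare the resulting basis of $V$ orthonormal, and set
\[
\Lambda e_a=(l/2-a)e_a,\qquad A(z)=e^{xN}y^{-\Lambda},\qquad |v|_z=|A(z)^{-1}v| .
\]
Since $y^{-\Lambda}Ny^{\Lambda}=yN$, we have $A(z)A(z')=A(x+yz')$. On each block, the entries of $A(z)$ are multiples of monomials of degree $l$ in $x/\sqrt y$, $\sqrt y$ and $1/\sqrt y$. The squares of these three quantities add up to $2\cosh\dist(i,z)$. Therefore every model norm satisfies
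\begin{equation}\label{norm}
|v|_z\ll e^{(b-1)\dist(z,z')/2}\,|v|_{z'} .
\end{equation}
At a cusp we also have, for $v\neq0$ and $y\ge1$,
\begin{equation}\label{const}
y^{-(b-1)/2}\ll_v|e^{(x\pm iy)N}v|_z=|e^{\pm iN}y^{\Lambda}v|\ll_v y^{(b-1)/2}.
\end{equation}

Patch the squares of the model norms with the $\beta_j$. This gives a $\Gamma$-equivariant Hermitian norm, again written $|v|_z$, which is uniformly equivalent to the $j$th model norm on $O_j$. The gradient of $\log|v|_z$ is bounded by a constant $\kappa$, by homogeneity in the cusps and by compactness elsewhere. So the global norm satisfies $|v|_z\le e^{\kappa\dist(z,z')}|v|_{z'}$. In particular $\delta(\rho)\le\kappa+1$.

Every closed geodesic meets a fixed compact part of $Y$. So each hyperbolic class contains an element $\gamma$ with $\dist(i,\gamma i)\le\ell(\gamma)+O(1)$. It follows that the series for $\log Z$ converges absolutely for $\Re s>\delta(\rho)$. In that half-plane $Z\ne0$, and
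\begin{equation}\label{logder}
\frac{Z'}{Z}(s,\rho)=\sum_{\{\gamma\}\ \rm primitive}\ \sum_{l\ge1}\ell(\gamma)\tr\rho(\gamma^l)\,\frac{e^{-sl\ell(\gamma)}}{1-e^{-l\ell(\gamma)}} .
\end{equation}

\subsection{The Laplacian}
Let $m\in\Z$ satisfy $\rho(-I)=(-1)^m$, and put $J(\gamma,z)=\bigl((cz+d)/|cz+d|\bigr)^m$. Let $L^2$ be the space of $u:\HH\to V$ with
\[
u(\gamma z)=J(\gamma,z)\rho(\gamma)u(z),\qquad \int_Y|u(z)|_z^2\,d\mu<\infty .
\]
Let $\cL=-y^2(\partial_x^2+\partial_y^2)+imy\partial_x$ act componentwise, with domain $\{u\in L^2:\cL u\in L^2\}$. This operator is closed, but in general it is not self-adjoint.

\begin{main}\label{D}
Let $\Omega=\{s:\Re s>\frac12\max(b,|m|)\}$. Then $(\cL-s(1-s))^{-1}$ is meromorphic on $\Omega$, with poles of finite rank, and $Z(s,\rho)$ extends holomorphically to $\Omega$. The order of $Z$ at $s\in\Omega$ is the algebraic multiplicity of $s(1-s)$ as an eigenvalue of $\cL$.
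\end{main}

Taking $m\in\{0,1\}$ gives the continuation to $\Re s>b/2$.

Write $\sigma=\Re s$ and $\lambda=s(1-s)$. We use the classical fundamental solution of $\cL-\lambda$ on $\HH$ \cite{Fay1,Fi}:
\[
G_s(z,z')=\Bigl(\frac{i|z-\bar z'|}{z-\bar z'}\Bigr)^{m}\,\frac{\Gamma(s+\frac m2)\Gamma(s-\frac m2)}{4\pi\Gamma(2s)}\;t^{-s}\,{}_2F_1\bigl(s+\tfrac m2,s-\tfrac m2;2s;t^{-1}\bigr),
\]
where $t=\cosh^2(\frac12\dist(z,z'))$. It is holomorphic for $\sigma>|m|/2$, and it satisfies $G_s(\gamma z,\gamma z')=J(\gamma,z)G_s(z,z')J(\gamma,z')^{-1}$ for $\gamma\in\SL_2(\R)$. Locally uniformly in $s$,
\begin{equation}\label{Gb}
|G_s(z,z')|\ll g_\sigma(z,z'):=e^{-\sigma\dist(z,z')}\bigl(1+\log^+(1/\dist(z,z'))\bigr).
\end{equation}
For $m=0$ and real $s$ we have $G_s\asymp g_s$. For $s\in\Omega$,
\begin{equation}\label{hor}
\int_\R G_s(iy,x+iy')\,dx=\frac{\min(y,y')^s\max(y,y')^{1-s}}{2s-1}.
\end{equation}
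Indeed, as a function of $y$ the left side is a fundamental solution of $-y^2\partial_y^2-\lambda$. By \eqref{Gb} it is $O(y^\sigma)$ at $0$ and $O(y^{1-\sigma})$ at $\infty$, and these properties determine it. From \eqref{hor} with $m=0$ we get
\begin{equation}\label{schur}
\int_\HH g_\tau(z,z')\,d\mu(z')\ll1\quad(\tau>1),\qquad
\int_\HH g_\tau(z,z')\sqrt{y'}\,d\mu(z')\ll\sqrt y\quad(\tau>\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
\emph{Step 1: large $s$.} We have $\cL=-\tr\nabla^2-m^2/4$ for the connection $\nabla=d-\frac{im}{2y}dx$. Let $u$ be in the domain of $\cL$. Let $\eta$ be a compactly supported function on $Y$ with $0\le\eta\le1$ and $|d\eta|\le1$. The norm has bounded logarithmic gradient, so integration by parts gives
\[
\Re(\cL u,\eta^2u)\ge\|\eta\nabla u\|^2-C\|\eta\nabla u\|\,\|u\|-C\|u\|^2 .
\]
Letting $\eta$ increase to $1$, we obtain
\begin{equation}\label{energy}
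\tfrac12\|\nabla u\|^2\le\Re(\cL u,u)+C'\|u\|^2 .
\end{equation}
So $\cL-\lambda$ is injective for large real $s$. By Schur's test and \eqref{schur}, the operator
\[
R(s)u(z)=\int_\HH G_s(z,z')u(z')\,d\mu(z')
\]
is bounded on $L^2$ for $s\in\Omega$ with $\sigma>\kappa+1$. It is a right inverse of $\cL-\lambda$. Hence it is the resolvent for large real $s$.

\emph{Step 2: a parametrix.} Let $R_j(s)$ be the same integral operator, acting on $\Gamma_j$-equivariant functions that are square integrable over $\Gamma_j\backslash\HH$ for the model norm. By \eqref{norm} and \eqref{Gb}, its kernel has norm $\ll g_\tau$, where $\tau=\sigma-(b-1)/2$. For $s\in\Omega$ we have $\tau>1/2$. Apply Schur's test with the function $\sqrt y$, on $\Gamma_j\backslash\HH$ for a cusp and on $\HH$ for finite $\Gamma_j$. It shows that $R_j(s)$ is bounded and holomorphic on all of $\Omega$.

Regard $\Gamma_j\backslash O_j$ as a subset of $Y$, and put $Q(s)=\sum_j\psi_jR_j(s)\beta_j$. Then
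\[
(\cL-\lambda)Q(s)=1+K(s),\qquad K(s)=\sum_j[\cL,\psi_j]R_j(s)\beta_j .
\]
The support of $d\psi_j$ is compact in $Y$ and disjoint from that of $\beta_j$. By elliptic regularity, $K(s)$ maps $L^2$ boundedly, and holomorphically in $s$, into every Sobolev space of sections supported in a fixed compact set. So $K(s)$ is a holomorphic family of trace class operators.

It follows that $\cL-\lambda$ has closed range of finite codimension for all $s\in\Omega$. Its index is locally constant \cite[IV, Theorem 5.17]{Ka}, and so it is $0$ by Step 1. By the analytic Fredholm theorem, $R(s)=(\cL-\lambda)^{-1}$ is meromorphic on $\Omega$ with poles of finite rank. Since $R-Q=-RK$, the function
\[
\Theta(s)=\Tr\bigl(R(s)-Q(s)\bigr)
\]
is meromorphic on $\Omega$.

At an eigenvalue $\lambda_0=s_0(1-s_0)$ with Riesz projector $\Pi$, the polar part of $R$ is $\Pi/(\lambda_0-\lambda)$ plus higher-order terms with nilpotent coefficients \cite[III, \S6.5]{Ka}. These coefficients have trace zero, and $Q$ is holomorphic. So $(2s-1)\Theta(s)$ has only simple poles, and its residue at $s_0$ is $\operatorname{rank}\Pi$.

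\emph{Step 3: the trace.} Put
\[
\varkappa(z,z')=1-\sum_j\sum_{\gamma\in\Gamma_j\backslash\Gamma}\psi_j(\gamma z)\beta_j(\gamma z')\in[0,1].
\]
This function is $\Gamma$-invariant and vanishes near the diagonal. For large real $s$, the operator $R-Q$ is integration over $\HH$ against $\varkappa G_s$. So it has a continuous kernel on $Y$. The trace of a trace class operator with continuous kernel is the integral over the diagonal \cite{Br}. Hence
\begin{equation}\label{trace}
\Theta(s)=\int_Y\ \sum_{1\ne\gamma\in\Gamma/\{\pm I\}}\varkappa(z,\gamma z)\,G_s(z,\gamma z)\,J(\gamma,z)\tr\rho(\gamma)\,d\mu(z).
\end{equation}
We unfold each conjugacy class. The estimates below also give absolute convergence.

There are finitely many elliptic classes. If $\gamma$ fixes $z_0$, then $\varkappa(z,\gamma z)=0$ near $z_0$, and $\dist(z,\gamma z)\ge2\dist(z,z_0)-O(1)$. So the contribution is dominated by $\int_0^\infty e^{-2\sigma t}e^t\,dt$.

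The parabolic classes are the nonzero powers of the cusp generators. For them $|\tr\rho(\gamma)|\le n$, and $\varkappa(z,\gamma z)=0$ above a fixed height $y_0$. So their contribution is dominated by $\sum_{l\ne0}\int_0^{y_0}(y/|l|)^{2\sigma}y^{-2}dy$.

Both majorants converge for $\sigma>1/2$. Thus the elliptic and parabolic parts of \eqref{trace} are holomorphic on $\Omega$.

If $\gamma$ is hyperbolic, no translate of any $O_j$ contains both $z$ and $\gamma z$. So $\varkappa(z,\gamma z)=1$. Take $\tr\gamma>2$ and conjugate $\gamma$ to $z\mapsto e^\ell z$, so that $J=1$. If $\ell_0$ is the primitive length, the centralizer has fundamental domain $1\le y<e^{\ell_0}$. By \eqref{hor}, the orbital integral is
\begin{equation}\label{orb}
\ell_0\int_\R G_s\bigl(x+i,e^\ell(x+i)\bigr)dx=\frac{\ell_0}{e^\ell-1}\int_\R G_s(i,x+ie^\ell)\,dx=\frac{\ell_0}{2s-1}\,\frac{e^{-s\ell}}{1-e^{-\ell}} .
\end{equation}
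The case $m=0$ of this identity supplies a majorant for large $s$. By \eqref{logder}, the hyperbolic part of $(2s-1)\Theta(s)$ is $Z'/Z$.

Thus $Z'/Z$ differs from $(2s-1)\Theta$ by a function holomorphic on $\Omega$. By Step 2 its poles are simple, and the residues are the algebraic multiplicities. Integrating and exponentiating proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{lem}\label{L2}
Let $m=2-k$. Then $F\mapsto u=y^{1-k/2}F$ identifies $\cN_\rho$ with the kernel of $\cL-\frac k2(1-\frac k2)$ in $L^2$.
\end{lem}

\begin{proof}
We have $\cL(y^{m/2}F)=y^{m/2}\bigl(\Delta_mF+\frac m2(1-\frac m2)F\bigr)$. So the eigenvalue equation says that $F$ is harmonic. The $L^2$ condition says that $\int_1^\infty\int_0^1|F|_z^2\,y^{-k}dx\,dy<\infty$ at each cusp. For $F\in\cN_\rho$ this follows from \eqref{loc} and \eqref{const}, because $b-1-k\le-2$.

Conversely, let $u$ be in the kernel and put $g=\cS F$. The $(0,1)$-part of $\nabla u$ is $y^{m/2}\partial_{\bar z}F\,d\bar z$. So \eqref{energy} gives $\int_1^\infty\int_0^1|\bar g|_z^2\,y^{k-2}dx\,dy<\infty$ at each cusp. The Fourier terms of $\bar g$ are orthogonal for the model norm, so each satisfies the same bound. By \eqref{const} this excludes $\nu<0$. It also excludes $\nu=0$, because $k-2-(b-1)\ge0$. Hence $g$ is a cusp form, and $g^-$ decays exponentially. Then $F-g^-$ is holomorphic and satisfies the $L^2$ condition, so it has no terms with $\nu<0$. Thus $F\in\cN_\rho$.
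\end{proof}

\begin{lem}\label{split}
For every parabolic cocycle $(p_\gamma)$ in $W$ there is a smooth $u:\HH\to V$ with $u|_{2-k,\rho}\gamma-u=p_\gamma$ that agrees with an element of $W$ near each cusp.
\end{lem}

\begin{proof}
The formula $u*\gamma=u|\gamma-p_\gamma$ defines an affine action. Each $\Gamma_j$ fixes some $q_j\in W$, either because $\Gamma_j$ is finite or because $p$ is parabolic. Take $u=\sum_j\sum_{\gamma\in\Gamma_j\backslash\Gamma}(\beta_j\circ\gamma)\,(q_j*\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $m=2-k$, the point $k/2$ lies in $\Omega$. So Theorem \ref{D} and Lemma \ref{L2} give (i)$\Leftrightarrow$(ii).

We have $\ES(f,\bar g)=0$ exactly when $\omega_f+\overline{\omega_g}$ has a $\Gamma$-invariant primitive. By Lemma \ref{prim}, the map $F\mapsto(\cD F,\overline{\cS F})$ therefore gives an exact sequence
\begin{equation}\label{ker}
0\to W^\Gamma\to\cN_\rho\to\ker\ES\to0 .
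\end{equation}
The $\Gamma$-module $\mathrm{Sym}^{k-2}\C^2$ is self-dual, and it is irreducible because $\Gamma$ is Zariski dense. A nonzero element of $W^\Gamma$ therefore embeds it in $V$. Parabolic elements act on it with a Jordan block of size $k-1$. So $W^\Gamma=0$ if $k\ge b+2$.

The implication (iii)$\Rightarrow$(ii) is clear, and (v)$\Rightarrow$(ii) follows from \eqref{ker}. Assume (iv) and let $F\in\cN_\rho$. By Lemma \ref{cons}(c), $(-\cS F,\cD F)$ is a pair with $\varphi=0$, so it equals $(0,0)$. Hence $F\in W^\Gamma=0$, which proves (ii).

Now assume (i) and (ii). By \eqref{ker}, $W^\Gamma=0$ and $\ES$ is injective. Replacing $\gamma$ by $\gamma^{-1}$ in the Euler product shows that $Z(s,\rho^\vee)=Z(s,\rho)$. Hence $\cN_{\rho^\vee}=0$ as well. If $h\in S_{k,\rho^\vee}$ is orthogonal to $S_{k,\bar\rho}$, then Lemma \ref{cons}(a) for $\rho^\vee$ gives $h\in\cD\cN_{\rho^\vee}=0$. Therefore
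\begin{equation}\label{onto}
\text{every linear functional on }S_{k,\rho^\vee}\text{ equals }\langle\cdot,g\rangle\text{ for some }g\in S_{k,\bar\rho}.
\end{equation}
Together with Proposition \ref{exist} and (ii), this gives (iii).

Existence in (iv) follows from (iii) and Lemma \ref{cons}(c). The difference of two pairs with the same $\varphi$ is a pair $(g,g^*)$ with $\varphi=0$. By Lemma \ref{cons}(a) and (b), $g^*\in\cD\cN_\rho=0$ and $g\in\cS\cN_\rho=0$. This proves (iv).

It remains to show that $\ES$ is onto. Let $p$ be a parabolic cocycle, and take $u$ from Lemma \ref{split}. The form $\partial_{\bar z}u\,d\bar z$ is invariant and vanishes near the cusps. By \eqref{onto}, choose $g\in S_{k,\bar\rho}$ with
\[
(2i)^{k-1}\langle h,g\rangle=\int_Yh\cdot\partial_{\bar z}u\;d\bar z\wedge dz\qquad\text{for all }h\in S_{k,\rho^\vee}.
\]
Let $F_0$ be smooth, invariant, and equal to $g^-$ near each cusp. By the computation in Proposition \ref{exist}, Lemma \ref{serre} applies to $\alpha=(2iy)^w\bar g-\partial_{\bar z}(F_0+u)$. Let $u_1$ be a solution, and put $F=u+F_0+u_1$.

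Then $\cS F=g$ and $F|\gamma-F=p_\gamma$. So $f=\cD F$ is holomorphic and invariant. Near each cusp $f=\cD u_1$, so $f$ is a cusp form. Finally, $\Phi_F|\gamma-\Phi_F=p_\gamma$, and $\Phi_F-I_f-\overline{I_g}$ is a constant element of $W$. Hence $[p]=\ES(f,\bar g)$.
\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection*{Part (1)}
The pair is regular because $Z(s,\rho)\ne0$ for $\Re s>\delta(\rho)$. By the uniqueness in Theorem \ref{B}(iv), it remains to check that \eqref{poin} satisfies Definition \ref{supp}.

Let $\varphi$ be any finite sum \eqref{four} without constant term, and put $\cP=\sum_{\Gamma_\infty\backslash\Gamma}\varphi|_{k,\rho}\gamma$. Given $z$, choose representatives with $0\le\Re\gamma z<1$. By Shimizu's lemma, at most one has $\Im\gamma z>1$. For all the others, $\varphi(\gamma z)$ is bounded and
\[
y^{k/2}|cz+d|^{-k}=(\Im\gamma z)^{k/2}\ll e^{-k\dist(i,\gamma z)/2}\le e^{k\dist(i,z)/2}e^{-k\dist(i,\gamma i)/2}.
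\]
Since $k/2>\delta(\rho)$, these terms converge absolutely, with a majorant of polynomial growth in each cusp. So $\cP\in M^!_{k,\rho}$ has the principal part of $\varphi$ at $\infty$ and no other principal part. The same majorant justifies unfolding:
\[
\langle\cP,h\rangle=\int_0^\infty\Bigl(\int_0^1\varphi\cdot\bar h\,dx\Bigr)y^{k-2}dy\qquad(h\in S_{k,\rho^\dagger}).
\]

To find the constant term at a cusp, group the terms into double cosets. Each double coset with $c\ne0$ contributes the projection to $\ker(U-1)$ of an integral
\[
\int_{\R+i}e^{-zN}(cz+d)^{-k}\psi(z)\,dz,
\]
where $\psi$ is holomorphic and bounded on $y\ge1$. The integrand is $O(|z|^{b-1-k})=O(|z|^{-2})$. Moving the contour upwards shows that the integral vanishes. Hence $\cP\in S^!_{k,\rho}$.

Apply this to a principal part $\varphi$. The unfolding formula and \eqref{orth} give (S1). Apply it to $\varphi^c$ and $\bar\rho$. This shows that $g$ is a cusp form satisfying (S2).

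\subsection*{Part (2)}
Apply Lemma \ref{split}, with trivial coefficients, to a basis of $\mathcal X$. We obtain smooth functions $\theta_\phi$, linear in $\phi$ and constant near each cusp, with $\theta_\phi(\gamma z)=\theta_\phi(z)+\phi(\gamma)$. Take $m=2-k$. Multiplication by $e^{\theta_\phi}$ identifies the space $L^2$ for $\rho$ with the one for $\rho e^\phi$. Moreover,
\[
e^{-\theta_\phi}\cL\,e^{\theta_\phi}=\cL+\mathcal B_\phi,
\]
where $\mathcal B_\phi$ is a first-order operator that is polynomial in $\phi$ and has coefficients supported in a fixed compact subset of $Y$.

Since $(k,\rho)$ is regular, $R=R(k/2)$ exists by Theorem \ref{D}. The operator $\mathcal B_\phi R$ maps $L^2$ boundedly into $H^1$-sections with fixed compact support. In dimension two it therefore lies in the Schatten class of order $3$. The regularized determinant $\det_3(1+\mathcal B_\phi R)$ is entire in $\phi$ and equals $1$ at $\phi=0$. It vanishes exactly when $1+\mathcal B_\phi R$ has a kernel \cite[Chapter 9]{Si}. By Lemma \ref{L2}, this happens exactly when $\cN_{\rho e^\phi}\ne0$.

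The last assertion follows from (1), since a countable union of such zero sets has measure zero.

\subsection*{Part (3)}
The function $t\mapsto\delta(e^{t\phi})$ is finite. It is convex by H\"older's inequality and even by the symmetry $\gamma\mapsto\gamma^{-1}$, and it equals $1$ at $t=0$. Since $\phi$ vanishes on non-hyperbolic elements, some hyperbolic $\gamma$ has $\phi(\gamma)>0$. Its powers give $\delta(e^{t\phi})\ge t\phi(\gamma)/\ell(\gamma)$. So the value $k/2>1$ is taken at exactly one $t>0$. Put $\chi=e^{t\phi}$.

For this $\chi$, \eqref{logder} is a general Dirichlet series with positive coefficients, convergent for $s>k/2$. Suppose it converges at some $s\in(1,k/2)$. By \eqref{orb} with $m=0$ and Tonelli's theorem,
\[
\sum_{\gamma\ \rm hyperbolic}\chi(\gamma)G_s(z,\gamma z)<\infty\qquad\text{for almost every }z .
\]
On the other elements $\chi=1$, and $\sum_\gamma e^{-s\dist(z,\gamma z)}$ converges because $s>1$. Hence $\delta(\chi)\le s$, a contradiction.

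So the abscissa of convergence of \eqref{logder} is $k/2$. By Landau's theorem, $Z'/Z$ is singular there. But $Z$ is holomorphic at $k/2$ by Theorem \ref{D}. Therefore $Z(k/2,\chi)=0$ and $\cN_\chi\neq0$.

Since $\chi$ is real, the flip is an antilinear involution of $\cN_\chi$, so it fixes some $F\ne0$. Put $f=\cD F=\cS F$. Then $f\neq0$ because $W^\Gamma=0$, and $\ES(f,\bar f)=0$ by \eqref{ker}.

\subsection*{Part (4)}
We use modular differential equations as in \cite{Ma}. Let $\vartheta^j$ be the $j$-fold Serre derivative starting in weight $2-k$, and let $E_{2l}$ be the normalized Eisenstein series. Consider
\[
\vartheta^kF+\sum_{l=2}^k\alpha_lE_{2l}\,\vartheta^{k-l}F=0 .
\]
Its indicial polynomial at $q=0$ is
\[
\pi_k+\sum_{l=2}^k\alpha_l\pi_{k-l},\qquad \pi_j(x)=\prod_{a=0}^{j-1}\Bigl(x-\frac{2-k+2a}{12}\Bigr).
\]
By choosing the $\alpha_l$ we obtain any monic polynomial of degree $k$ whose roots have sum $k/12$. Take the roots to be distinct rationals $\nu_1,\dots,\nu_k\in(0,1)$.

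The solutions $q^{\nu_a}(1+O(q))$ are holomorphic on $\HH$. They form a basis of the solution space, which is stable under $\SL_2(\Z)$ in weight $2-k$. So they are the components of a nonzero $F\in M_{2-k,\rho}$, for a representation with $\rho(-I)=(-1)^k$ and $\rho(T)=\operatorname{diag}(e^{2\pi i\nu_a})$. Since $M_{2-k,\rho}\subset\cN_\rho$, the pair $(k,\rho)$ is exceptional. \qed

\begin{thebibliography}{BGKO}
\bibitem[BGKO]{BGKO} K. Bringmann, P. Guerzhoy, Z. Kent, K. Ono, \emph{Eichler--Shimura theory for mock modular forms}, Math. Ann. 355 (2013).
\bibitem[BKR]{BKR} K. Bringmann, B. Kane, R. Rhoades, \emph{Duality and differential operators for harmonic Maass forms}, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, 2013.
\bibitem[Br]{Br} C. Brislawn, \emph{Traceable integral kernels on countably generated measure spaces}, Pacific J. Math. 150 (1991).
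\bibitem[BCD]{BCD} R. Bruggeman, Y. Choie, N. Diamantis, \emph{Holomorphic automorphic forms and cohomology}, Mem. Amer. Math. Soc. 253 (2018); arXiv:1404.6718.
\bibitem[BF]{BF} J. Bruinier, J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem[BOR]{BOR} J. Bruinier, K. Ono, R. Rhoades, \emph{Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues}, Math. Ann. 342 (2008).
\bibitem[CKL]{CKL} D. Choi, B. Kim, S. Lim, \emph{Eichler integrals and harmonic weak Maass forms}, arXiv:1210.3783.
\bibitem[CL]{CL} D. Choi, S. Lim, \emph{Structures for pairs of mock modular forms with the Zagier duality}, arXiv:1212.0370.
\bibitem[Fa1]{Fay1} J. Fay, \emph{Fourier coefficients of the resolvent for a Fuchsian group}, J. Reine Angew. Math. 293/294 (1977).
\bibitem[Fa2]{Fay2} J. Fay, \emph{Analytic torsion and Prym differentials}, in: Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97, 1981.
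\bibitem[FP]{FP} K. Fedosova, A. Pohl, \emph{Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy}, Selecta Math. 26 (2020).
\bibitem[Fi]{Fi} J. Fischer, \emph{An Approach to the Selberg Trace Formula via the Selberg Zeta-Function}, Lecture Notes in Math. 1253, Springer, 1987.
\bibitem[FS]{FS} J. Frahm, P. Spilioti, \emph{Twisted Ruelle zeta function at zero for compact hyperbolic surfaces}, J. Number Theory 243 (2023).
\bibitem[HK]{HK} S. Husseini, M. Knopp, \emph{Eichler cohomology and automorphic forms}, Illinois J. Math. 15 (1971), 565--577.
\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem[KLR]{KLR} M. Knopp, J. Lehner, W. Raji, \emph{Eichler cohomology for generalized modular forms}, Int. J. Number Theory 5 (2009), 1049--1059.
\bibitem[KM]{KM} M. Knopp, G. Mason, \emph{Generalized modular forms}, J. Number Theory 99 (2003).
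\bibitem[KR]{KR} M. Knopp, W. Raji, \emph{Eichler cohomology for generalized modular forms II}, Int. J. Number Theory 6 (2010), 1083--1090.
\bibitem[Ma]{Ma} G. Mason, \emph{Vector-valued modular forms and linear differential operators}, Int. J. Number Theory 3 (2007).
\bibitem[M\"u]{Mu} W. M\"uller, \emph{A Selberg trace formula for non-unitary twists}, Int. Math. Res. Not. (2011).
\bibitem[Po]{Po} A. Pohl, \emph{Some aspects of the spectral theory with twisting representations}, arXiv:2607.22164.
\bibitem[Ra]{Ra} W. Raji, \emph{Eichler cohomology theorem for generalized modular forms}, Int. J. Number Theory 7 (2011), 1103--1113.
\bibitem[Si]{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\end{thebibliography}
\end{document}
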